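# A sharp Hilbert theorem and surfaces of constant Gauss curvature in E(κ,τ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperbolic plane of curvature K<0 immerses isometrically in the homogeneous 3-manifold E(κ,τ) if and only if K≥κ. In particular, it never immerses in the Heisenberg group, a Berger sphere or S²×ℝ. We extend the Torralbo–Urbano classification of compact flat surfaces to all complete flat surfaces that are not simply connected. We also classify all compact surfaces of constant Gauss curvature when κ>4τ², and all complete ones in S²×ℝ.

## 1. Introduction

Let E=E(κ,τ) be an oriented homogeneous 3-manifold with 4-dimensional isometry group. It fibres over the space form M²(κ) with bundle curvature τ and unit vertical Killing field ξ. Put δ=κ−4τ²≠0. The sectional curvatures of E lie between

K₋=min(τ², κ−3τ²) and K₊=max(τ², κ−3τ²).

Surfaces are smooth, connected, immersed and without boundary, and K is their *constant* Gauss curvature. A *Hopf surface* is one everywhere tangent to ξ. A *slice* is a horizontal sphere S²(κ)×{t}. Uniqueness and rotational symmetry refer to the lift to the universal covers.

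### Previous results

* Torralbo and Urbano [TU] proved that compact flat surfaces are Hopf tori. They excluded compact surfaces with K<0, except for K=δ. They also excluded 0<K<max(δ,τ²) if δ>0, and 0<K<κ−3τ² if δ<0.
* Aledo, Espinar and Gálvez [AEG] treated τ=0. They excluded complete surfaces with K<−|κ|, which is sharp in H²×ℝ, and proved uniqueness for K>max(0,κ). They left open the range −κ≤K<0 in S²(κ)×ℝ.
* A general theorem of Schlenker [Sc] excludes complete surfaces with K<min(0,K₋) and δ²<16|K|(K₋−K). This gives K<−κ/4 in S²(κ)×ℝ, and K<−(3+√13)τ²/2 in the Heisenberg group.
* For K>K₊ the problem is elliptic, and existence and rigidity of spheres are known ([P]; see also [GM, TV]). Torralbo and Van der Veken [TV] classified the rotational examples in Berger spheres. They left open existence between their range and that of [TU], and uniqueness at K=K₊.

### New results

**Theorem A.** Let K<0. There is a complete surface of constant curvature K in E(κ,τ) if and only if K≥κ. No such surface is compact.

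**Theorem B.** A complete flat surface in E(κ,τ) that is not simply connected is a Hopf surface. In S²(κ)×ℝ, every complete flat surface is a Hopf surface.

**Theorem C.** Let Σ be a complete surface of constant curvature K>0 in E(κ,τ), other than a slice. Then K>κ−3τ². If moreover K≥τ², which is automatic when δ>0, then Σ is a rotational sphere, unique up to congruence.

**Corollary.** If κ>4τ², the compact surfaces of constant Gauss curvature are the Hopf tori (when the fibres are closed), the slices (when τ=0), and one rotational sphere for each K>κ−3τ². In S²(κ)×ℝ, the complete ones are the vertical cylinders, the slices and these spheres.

The examples for κ≤K<0 and the case K>K₊ are known. The new content is non-existence and rigidity in the remaining ranges. The topological hypothesis in Theorem B cannot be dropped in general, since H²×ℝ contains a complete flat rotational graph [AEG]. The sphere with K=κ−3τ² and δ>0 listed in [TV] does not contradict Theorem C: it is not smooth at its poles (§4.4).

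We do not classify complete flat planes outside S²×ℝ, nor spheres with max(0,κ−3τ²)<K<τ² when δ<0.

## 2. Canonical coordinates

We may assume τ≥0 and, passing to a cover, that Σ is oriented. Let I=⟨ , ⟩ be its metric, ν its area form, J the rotation by π/2, N the unit normal and A the shape operator. Write ξ=T+CN with T tangent, and put

L=A−τJ, D=K−δC², μ=√|D|.

By Daniel [D], we have |T|²+C²=1 and

$$\det L=\det A+\tau^2=D,\qquad \nabla_XT=C\,LX,\qquad dC=-\langle L\,\cdot\,,T\rangle, \tag{1}$$

$$(\nabla_XA)Y-(\nabla_YA)X=-\delta C\,\nu(X,Y)\,JT. \tag{2}$$

Moreover, these data determine the lifted immersion up to an isometry preserving ξ and the orientation. Reversing N changes (A,C,J) to (−A,−C,−J). From (1),

$$\det\nabla T=C^2D,\qquad dT^\flat=-2\tau C\,\nu. \tag{3}$$

Write C=cos θ and S=|T|=sin θ. Where S>0, let e₁=T/S, e₂=Je₁ and ϖ=⟨∇e₁,e₂⟩.

**Lemma 1.** On {S>0, D≠0}, the form (μ/S)⟨L·,e₂⟩ is closed. If ψ is a local primitive, then (θ,ψ) are local coordinates, and

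$$d\theta=\langle L\,\cdot\,,e_1\rangle,\qquad \varpi=\frac C\mu\,d\psi,\qquad d\theta\wedge d\psi=\frac{\mu D}{S}\,\nu. \tag{4}$$

*Proof.* Put η=⟨L·,e₂⟩/S. By (1), dθ=⟨L·,e₁⟩, ϖ=Cη and dC∧η=−Dν. In particular {C≠0} is dense. The equation dϖ=−Kν then gives dη=−δCν. Since dμ=−(δCμ/D)dC, we get d(μη)=δCμν−δCμν=0. ∎

**Lemma 2.** A compact surface with K=δ is a slice.

*Proof.* Here D=δS². If {S>0} is nonempty, θ is a proper submersion from it onto (0,π). By Lemma 1, the integral ℓ>0 of |dψ| over a level set does not depend on the level. By (4), the area of {S>0} is ℓ|δ|^{−3/2}∫₀^π S^{−2}dθ=∞, which is impossible.

So T≡0, and τ=0 by (3). Then Σ is horizontal and covers M²(κ). Compactness forces κ>0. ∎

## 3. Flat surfaces that are not simply connected

We prove the first part of Theorem B by an integration of Bernstein–Heinz type. The deck group of ℝ²→Σ contains a nonzero translation. So in suitable Euclidean coordinates (x,y), the functions T=(T₁,T₂) and C are periodic in x. Denote the mean over a period by a bar, and set $e(y)=\overline{T_1\,\partial_xT_2}$. By (3),

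$$e'=-\overline{\det\nabla T}=\delta\,\overline{C^4},\qquad e=\tfrac12\big(\overline{T_1^2}\big)'-2\tau\,\overline{T_1C}.$$

By the first identity, e is monotone. By the second, its integrals over unit intervals are bounded. Hence e is bounded, and $\int_{\mathbb R}\overline{C^4}\,dy<\infty$.

The second identity and Hölder's inequality now show that the means of e over [0,Y] and [−Y,0] tend to 0 as Y→∞. Thus e(±∞)=0, so e≡0 and C≡0. ∎

The statement about S²×ℝ is proved in §5.

## 4. Proof of Theorem C

Pass to the universal cover, so that Σ is a sphere. By Lemma 2, K≠δ. At a zero of T we have det∇T=K−δ. As in [TU], the Poincaré–Hopf theorem gives K>δ and shows that T has exactly two zeros, the *poles*, each of index 1.

Thus D>0 everywhere, and the poles are the only critical points of C. For |c₀|<1, the sets {C≥c₀} and {C≤c₀} are therefore discs. Write $A=\begin{pmatrix}a&b\\ b&c\end{pmatrix}$ in a positive orthonormal frame.

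### 4.1. The range K≤K₋

At a point where A=0 and CT=0, the tensor ∇A is totally symmetric by (2). Denoting derivatives along the frame by subscripts, b₁=a₂ and b₂=c₁. Hence at that point

$$\operatorname{Jac}(a-c,\,b)=a_1c_1+a_2c_2-b_1^2-b_2^2=\tfrac12\Delta\det A. \tag{5}$$

If K≤K₋, then det A≤0, so the umbilics are the zeros of A. They can occur only if K=K₋. In that case det A=−δC² if δ>0, and det A=δ|T|² if δ<0.

At an umbilic we thus have CT=0 and Δdet A<0. By (5), every umbilic is isolated and has index −1/2. This contradicts χ(Σ)=2.

### 4.2. A Jacobian identity

The following objects are smooth on all of Σ:

$$Z=\frac1\mu L^{-1}JT,\quad W=\nabla_ZZ-\frac C\mu JZ,\quad B=\langle Z,T\rangle-\frac{2\tau}{\delta\mu},\quad Q=\frac12\Big(|Z|^2+\frac1{\delta\mu^2}\Big).$$

**Lemma 3.** dQ∧dB=μ⟨AW,W⟩ν.

*Proof.* Work off the poles, in the frame e₁,e₂, and let a prime denote ∂_ψ. By Lemma 1,

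$$\partial_\theta=(y_1,y_2)=\mu^{-2}(c,\ \tau-b),\qquad \partial_\psi=Z=(z_1,z_2)=S\mu^{-3}(-b-\tau,\ a). \tag{6}$$

Also W=(z₁′,z₂′), and

$$y_2=2\tau\mu^{-2}+\mu z_1/S,\qquad y_1z_2-y_2z_1=S\mu^{-3}. \tag{7}$$

Since ∇ is torsion free, (4) gives

∂_θz₁=y₁′−(C/μ)y₂, ∂_θz₂=y₂′+(C/μ)y₁.

Using (7) and ∂_θμ=δCS/μ, we obtain

$$dB=S(y_1'\,d\theta+z_1'\,d\psi),\qquad dQ=\frac{z_1}{S}\,dB+z_2(y_2'\,d\theta+z_2'\,d\psi). \tag{8}$$

Differentiating (7) in ψ and using (6) gives

$$z_2y_2'=\mu^{-2}az_1',\qquad z_2y_1'=-\mu^{-2}(2bz_1'+cz_2'). \tag{9}$$

Hence dQ∧dB=Sμ^{−2}⟨AW,W⟩dθ∧dψ, and (4) finishes the proof. ∎

### 4.3. The range τ²<K<κ−3τ²

Here δ>0, and det A=δ(c₀²−C²) for some c₀∈(0,1). Let ℬ={|C|≤c₀}. Choose N so that A is positive definite in the interior of ℬ. By Lemma 3, the map (Q,B):ℬ→ℝ² has nonnegative Jacobian. So the image of ∂ℬ has nonnegative winding number about every point not on it. We exhibit a point about which it winds −4 times.

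On ∂ℬ we have d(det A)≠0. Hence A is positive semidefinite of rank one there. The two closed caps {±C≥c₀} therefore contain no umbilics.

The argument of (a−c)+2ib is twice the angle from e₁ to a principal direction. Since e₁ has index 1, the pair (a−c,b) winds −2 times about 0 along the boundary of each cap. So it winds +2 times along each component of ∂ℬ, oriented as the boundary of ℬ.

Choose 0<ε<min_{∂ℬ}(a+c). At a point of ∂ℬ with b=0 we have ac=0, so a−c and a−ε are nonzero and have the same sign. By linear homotopy, (a,b) winds +2 times about (ε,0) along each component.

On ∂ℬ, the functions S and μ are constant, with the same values on both components. By (6), on ∂ℬ we have

(Q,B)=H(a,b):=(k₁(a²+(b+τ)²)+k₂, −k₃b+k₄),

where the kᵢ are constants and k₁,k₃>0. The map H is injective on the half-plane {a≥0} and reverses orientation. So the image of ∂ℬ winds −4 times about H(ε,0), a contradiction.

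### 4.4. The range K≥K₊

Now det A≥0, with strict inequality off the poles and the equator {C=0}. Equality holds on the equator only if δ<0 and K=τ².

In that case, suppose A had opposite signs on the two hemispheres. It would vanish along the equator, so the left side of (5) would vanish there. But det A=|δ|C² makes the right side positive. Hence in all cases we may assume A≥0.

Integrating Lemma 3 over Σ gives W≡0. By (9), y₁′=y₂′=0 as well. Thus the flow of Z preserves I, A, T and C. By Daniel's uniqueness theorem, it is induced by ambient isometries. These fix the image of a pole, so they are rotations about a fibre.

By (8), B and Q are constant. They equal their values at the poles, where Z=0. This determines z₁ and z₂≥0, hence all the data, as functions of θ. By (4), the period of ψ is 2π√(K−δ). Uniqueness follows.

Finally suppose δ>0 and K=κ−3τ², so that det A=δS². By rotational symmetry, A=0 at a pole. The smooth function tr A≥0 is then O(S²). Thus δS²≤(tr A)²/4=O(S⁴), which is absurd. Theorem C is proved. ∎

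## 5. Asymptotic directions

Let Σ be complete with K≤0, and let Ω be the universal cover of a component of {D<0}. The metric I+(dμ/μ)² is complete on Ω. From now on the letters a,b,c are free for other uses.

Put k=√(τ²+μ²), so that det A=−k² and k dk=μ dμ=δC dC. Choose unit fields u,v with

Au=kJu, Av=−kJv, v=cos ω u+sin ω Ju, 0<ω<π.

Let p=⟨T,u⟩, q=⟨T,Ju⟩ and q̃=⟨T,Jv⟩=q cos ω−p sin ω. By (1),

u(C)=−(k−τ)q, v(C)=(k+τ)q̃.

Write ∇_vu=αJu and ∇_uv=βJv. Evaluate (2) on (u,v) and pair the result with u and with v:

2kα+u(k) sin ω=δCq sin ω, 2kβ−v(k) sin ω=δCq̃ sin ω.

With h_±=δ(2k±τ)/(2k²), this gives

$$\alpha=Ch_-q\sin\omega,\qquad \beta=Ch_+\tilde q\sin\omega. \tag{10}$$

Consequently

$$v(p)=C\,(k+\tau+h_-q^2)\sin\omega. \tag{11}$$

A *net rectangle* is a map from a rectangle to Ω with ∂_s=au, ∂_t=bv and a,b>0. The equation [∂_s,∂_t]=0 shows that v(log a) is the u-component of [u,v]. By (10), this component is C(h₋q cos ω−h₊q̃). Substituting q cos ω=q̃+p sin ω, we get

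$$v\Big(\log\frac{ak}{k+\tau}\Big)=Ch_-\,p\sin\omega. \tag{12}$$

**End of the proof of Theorem B.** Take κ=1 and τ=K=0, and suppose C≢0. We may assume C>0 on Ω. Then μ=k=C and h_±=1/C.

By (11), v(p)=(1−p²)sin ω, so a=(1−p²)^{−1/2} solves (12). The symmetric computation applies to b=(1−⟨T,v⟩²)^{−1/2}. Hence the fields au and bv commute. They have length at most 1/C, and the derivatives of log C along them have modulus at most 1. So their flows are complete in Ω.

Projecting the resulting map ℝ²→Ω to S² gives a local diffeomorphism whose coordinate fields have unit length. Their angle w∈(0,π) satisfies w_{st}=−sin w on all of ℝ². After the change t↦−t, this is the equation shown to have no such solution in the classical proof of Hilbert's theorem [Sp]. Hence C≡0. ∎

## 6. A convex auxiliary metric

From now on K<0 and Σ is the hyperbolic plane of curvature K. On Ω define

g=μ²⟨L·,L·⟩.

We follow Efimov's strategy [E], as developed by Schlenker [Sc], of proving convexity for a metric of Gauss-map type. Schlenker uses the third fundamental form and a connection with torsion. Lemma 1 allows us to avoid the torsion.

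On the dense set {S>0} we have g=μ²dθ²+S²dψ². The connection form of this metric is (C/μ)dψ=ϖ. Hence μL carries ∇^g to ∇. The curvature of g is K_g=|K|/μ⁴, and μ³ is g-Lipschitz.

The fields U=u/(μ(k−τ)) and V=−v/(μ(k+τ)) are mapped by μL to Ju and Jv. So they are g-unit and make the angle ω. By (10), on any set {μ≥μ₀} with μ₀>0,

$$|\nabla^g_UV|_g+|\nabla^g_VU|_g\le M\sin\omega,\qquad |U|_I+|V|_I\le M. \tag{13}$$

Here and below, M and c denote positive constants. In this section, metric notions refer to g unless stated otherwise. Completeness of I+(dμ/μ)² gives the following fact.

(★) Paths in {μ≥μ₀} that start in a fixed compact set, and whose I- and g-lengths are bounded, stay in a compact subset of Ω.

Let μ(x)≥μ₀, and let ℓ be small in terms of μ₀. Then the U- and V-curves through x, parametrized by arc length on [−ℓ,ℓ], are the axes of a net rectangle. Indeed, by (13) the components of [U,V] in the frame U,V are bounded. Writing ∂_s=aU and ∂_t=bV, we get |a_t|,|b_s|≤Mab. So a and b stay in [1/2,2], and (★) lets us continue the rectangle to all of [−ℓ,ℓ]².

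Apply Stokes' theorem to the connection form of U. By (13), we get an approximate Hazzidakis formula:

$$|\omega(s,t)-\omega(s,0)-\omega(0,t)+\omega(0,0)|\le M\ell. \tag{14}$$

**Lemma 4.** Let 𝒟 be a surface mapped by a local isometry into {μ≥μ₀}⊂Ω. Let F>0 be smooth on 𝒟. Suppose F, ∇F and Hess F are bounded, |∇F|≥c and Hess F≥cg. Then from each x∈𝒟 there starts a path that is contained in no compact subset of 𝒟 and along which F≥F(x)/2. Its I- and g-lengths are bounded independently of x.

*Proof.* Put P=((UF)²+(VF)²)^{1/2}. Choose ℓ small, and then c₀ small. We claim that if P(x)≤c₀√F(x), then one of the four arcs from x along ±U, ±V satisfies

$$F(t)\ge F(x)-P(x)\,t+ct^2/2\qquad(0\le t\le\ell) \tag{15}$$

for as long as it stays in 𝒟.

We have |∇F| sin ω≤|UF|+|VF|. So, replacing V by −V if necessary, we may assume ω(x) is small. Since ω(s,t)<π, (14) gives ω(s,0)+ω(0,t)≤4π/3 for all s,t. Thus ω≤2π/3 on one entire axis. By symmetry, say it is the V-axis. On it,

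1−cos ω≤√3 sin ω, |V−U|≤2 sin ω.

Write V=cos ω U+sin ω n with n⊥U, and put y=dF(U) and z=dF(n). Reversing both U and V if necessary, we have z(x)≥c/2. By (13), y and z are uniformly Lipschitz along V. So z−√3|y|≥c/4 on the arc. Therefore

y′=Hess F(V,U)+dF(∇^g_VU) ≥ c−M sin ω,

F′=y cos ω+z sin ω ≥ y+(c/4) sin ω.

Integrating gives

F(t)−F(x) ≥ y(0)t+ct²/2+(c/4−Mt)∫₀^t sin ω.

This proves (15). For small c₀, (15) gives F≥F(x)/2 on the arc. It also gives F(ℓ)≥F(x)+cℓ²/4 if the arc stays in 𝒟.

Now construct the path. While P>c₀√F, follow the field ((UF)U+(VF)V)/P. Along it, √F increases at rate at least c₀/2. Whenever P≤c₀√F, follow the arc from the claim. Since F is bounded, both the number of arcs and the total flow time are bounded. So the process leaves every compact subset of 𝒟 in bounded time. ∎

Let ρ(x)∈(0,∞] be the distance from x to the metric boundary of (Ω,g). It is the radius of the largest open ball on which exp_x is defined.

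**Lemma 5.** For each μ₀>0 there is ρ₀>0 with the following property. On any geodesic segment in {μ≥μ₀} with endpoints x,x′, we have ρ≥min(ρ₀,ρ(x),ρ(x′)).

*Proof.* Otherwise ρ has an interior minimum r<ρ₀ on the segment γ, say at γ(0). There is a unit geodesic σ:[0,r)→Ω from γ(0) with no limit in Ω. It is orthogonal to γ, by the first variation formula and the inequality ρ(σ(s))≤r−s.

Fermi coordinates along γ are defined for |t|≤t₀ and 0≤y<r, with σ={t=0}. They pull g back to f²dt²+dy², where f_{yy}=−K_gf, f(t,0)=1 and f_y(t,0)=0. If ρ₀ is small, then μ≥μ₀/2, 1/2≤f≤1 and f_y≤−cy. Also f_t is bounded, because ∇K_g is.

For small ε>0 put

F₀=r−y−εt², F=e^{F₀}−1, 𝒟={F₀>0, y>r−εt₀²}.

On 𝒟 we have Hess F=e^{F₀}(−ff_y dt²+dy²+O(ε)), so Lemma 4 applies. Its paths converge to points of ∂𝒟 where F>0. These points lie on the compact segment {y=r−εt₀², |t|≤t₀}.

By (★), the image of 𝒟 is relatively compact in Ω. But it contains the tail of σ, a contradiction. ∎

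## 7. Proof of Theorem A

Compact surfaces with K<0 are excluded by [TU, Corollary 2] if K≠δ, and by Lemma 2 if K=δ.

For κ≤K<0 we use the known parabolic helicoids (see [DM]). The universal cover of E is the half-space y>0 with metric

$$\frac{dx^2+dy^2}{|\kappa|y^2}+\Big(dz+\frac{2\tau\,dx}{|\kappa|y}\Big)^2 .$$

The metric of the graph z=h log y is y^{−2} times a constant positive quadratic form. It is complete, with curvature κe/(e+h²), where e=1/|κ|+4τ²/κ². This takes every value in [κ,0).

It remains to exclude K<min(0,κ).

### 7.1. The case K<δ

Here Ω=Σ, and μ and K_g lie between positive constants. Given x,x′∈Σ, take a path joining them. Choose ε>0 smaller than ρ₀ and than the minimum of ρ on this path.

The set {ρ≥ε} is complete and locally compact, and it is locally convex by Lemma 5. So it contains a shortest path from x to x′, and this path is a g-geodesic. By Lemma 5, ρ>ε along it. It therefore minimizes length among all nearby curves. By Bonnet's argument, its length is at most π/√(inf K_g).

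Thus Σ is the image under exp_x of a bounded set. Since K_g is bounded, Σ has finite g-area. But the area form of g is μ⁴ν, and the hyperbolic plane has infinite area. This is a contradiction.

### 7.2. The case δ≤K<min(0,κ)

Now τ>0. Put C_*=√(K/δ) and S_*=√(1−C_*²).

Suppose first that D≥0 everywhere. We may then assume C≥C_*. Integrating dT^♭=−2τCν over large discs gives 2τC_*≤S_*√|K|. This inequality is equivalent to K≥κ, which is false.

So there is a domain Ω as in §5. On it, μ²=|δ|(S²−S_*²) and S>0. The map (θ,ψ) is a local isometry from (Ω,g) to the strip

𝒮={(θ,ψ)∈(0,π)×ℝ : sin θ>S_*}, with metric μ²dθ²+S²dψ².

Call a *box* a subset of 𝒮 of the form {|ψ−ψ₀|≤r, 0<μ≤ε, ±C>0}, with r,ε>0 and one choice of sign. The next two propositions contradict each other, and so complete the proof.

**Proposition 6.** The map (θ,ψ):Ω→𝒮 is injective, and its image contains a box.

*Proof.* **Injectivity.** The components of the level sets of ψ are geodesics, on which θ is monotone. On a segment of such a leaf, μ is smallest at an endpoint.

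Suppose x_n→x and x′_n→x′, where x_n and x′_n lie on a common leaf. By Lemma 5, ρ is bounded below on the segments joining them. So these segments converge to one joining x and x′. The leaf space is therefore a connected Hausdorff 1-manifold. The function ψ is a local homeomorphism from it to ℝ, hence injective. We now regard Ω as a subset of 𝒮.

**The boundary is geodesic.** Let 𝔅 be a small strongly convex disc in 𝒮, and let X be a component of Ω∩𝔅. For x∈X, the set of x′∈X with [x,x′]⊂Ω is open. It is closed by Lemma 5. So X is convex.

Suppose ∂X is not a geodesic near some point of ∂X∩𝔅. Then a short chord cuts off a nonempty open piece X′ of X, with closure in 𝔅. Take polar coordinates (r,ϑ) centred at a nearby point on the prolongation of the chord. Arrange that ϑ=0 on the chord and ϑ>0 on X′. The metric is dr²+f²dϑ², with f_r>0.

Put F₀=ϑ+ε(r−sup_{X′}r). For small ε>0, F₀ is positive somewhere on X′, and it is nonpositive on the chord. The kernel of dF₀ is spanned by ∂_r−ε∂_ϑ. On this vector, Hess F₀ equals 2εf_r/f+O(ε²)>0.

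So for large λ, Lemma 4 applies to F=e^{λF₀}−1 on 𝒟=X′∩{F>0}. By (★), the resulting path converges in Ω. Its limit lies in X and has F>0, so it lies in 𝒟. This contradicts Lemma 4.

Thus ∂X∩𝔅 is a closed, totally geodesic curve in 𝔅, possibly empty or disconnected. Continue it through overlapping discs. We find that any point where a path first leaves Ω lies on a maximal geodesic of 𝒮 contained in ∂Ω. Call such geodesics *sides*.

**The sides.** Let λ=S²dψ/ds be the Clairaut constant of a unit geodesic of 𝒮. There are two types.

1. If |λ|≤S_*, the geodesic is a graph ψ(θ) across the strip. Oriented by increasing θ, it has slope λμ/(S√(S²−λ²)). This slope is bounded, and is increasing in λ.
2. If |λ|>S_*, the geodesic is a periodic graph θ(ψ) over ℝ, with min θ+max θ=π.

A geodesic of type 2 meets every other maximal geodesic. Each side separates 𝒮, and Ω is connected. So distinct sides are disjoint, and there are at most two. Moreover, Ω is a component of their complement.

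If there is at most one side, Ω clearly contains a box. If there are two, both are of type 1. Their difference in ψ is then positive and monotone in θ, so it has a positive limit at one edge of the strip. Again Ω contains a box. ∎

**Proposition 7.** If K<κ, then Ω contains no box.

*Proof.* Suppose it does. Reversing N and translating ψ if necessary, Ω contains

R={|ψ|≤2r, 0<μ≤ε₀, C>0}.

**Estimates.** As μ→0 we have k→τ, and

k+τ+h₋q² ≥ k+τ+h₋S² → 2τ+(δ−K)/(2τ) = (κ−K)/(2τ) > 0.

Decreasing ε₀, (11) gives v(p)≥c sin ω on 𝒵={C>0, μ≤ε₀}⊂Ω. This monotonicity plays the role of the one in Holmgren's proof of Hilbert's theorem.

The following estimates hold in 𝒵. Arcs are parametrized by I-length, and the constants do not depend on their length.

(i) Along a v-arc, ∫sin ω dt≤M.

(ii) Along a v-arc, the factor a of a net rectangle changes by a ratio at most M.

(iii) Along a v-arc, the oscillation of ψ is at most M sup μ.

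(iv) |u(log μ)|≤M and |u(ψ)|≤Mμ².

Estimate (i) holds because |p|≤1. Estimate (ii) follows from (i) and (12). Estimate (iv) follows from k−τ=μ²/(k+τ) and μ/S≤√|δ|.

To prove (iii), let φ be the angle from e₁ to u, so that (p,q)=S(cos φ,−sin φ). Along the arc, dφ+ϖ=α dt=O(1)dp. By (4),

dψ=f dq+O(μ/S)dp, where f=μp/(CS²).

Let ε=sup μ on the arc, and let S_ε be the corresponding value of S. The curve (p,q) is a graph over the p-axis, inside the disc of radius S_ε. Since μ/S≤ε/S_ε, the error term integrates to O(ε).

Regard f as a function of (p,q) on this disc, equal to zero where S≤S_*. Then |f|≤Mε/S_ε and |∇f|≤MS^{−1}dμ/dS. So f∈W^{1,1}, and ∬|∇f|≤Mε. Green's formula for the region between the graph and the p-axis gives |∫f dq|≤Mε. The same holds on every subarc, which proves (iii).

**Ends of leaves.** Fix ε with 4ε≤ε₀ and Mε≤r. For z∈Ω, let Λ_z be the maximal v-curve in Ω through z. Put m(z)=sup_{Λ_z}μ. The function m is lower semicontinuous. Define

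𝓔(z)={lim ψ(z_n) : z_n∈Λ_z, μ(z_n)→0}.

Slide a u-arc of small length s along a compact v-arc in {C>0, μ≤3ε}. By (ii), (iv) and completeness, the whole net rectangle exists in 𝒵. Its u-arcs have length at most Ms, and μ varies along each of them by a ratio at most e^{Ms}. The permitted size of s does not depend on the v-arc.

Apply this in both directions to two nearby leaves. It shows that O={C>0, m<2ε} is open and that m is continuous on O. By (iv), it also shows that 𝓔 is locally constant on O.

Let Y={z∈R : |ψ(z)|≤r, m(z)≤ε}. For z∈Y, the leaf Λ_z stays in R, by (iii). By Poincaré–Bendixson, it does not stay in a compact part of R. Hence

$$\emptyset\ne\mathcal E(z)\subset[\psi(z)-Mm(z),\ \psi(z)+Mm(z)]. \tag{16}$$

**𝓔 takes finitely many values on Y.** Starting from z∈Y, increase μ at fixed ψ until m=ε. This must happen, since m≥μ. The set 𝓔 does not change on the way. The leaf through the final point meets

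{w∈R : μ(w)≥ε/2, m(w)≤ε}.

This is a compact subset of O, so 𝓔 takes only finitely many values on it.

**𝓔 takes infinitely many values on Y.** Let Δ⊂[−r,r] be an interval and let 0<ε′≤ε. By (4) and dC=μ dμ/(δC), the set

R′={z∈R : ψ∈Δ, μ<ε′}

has I-area at least c|Δ|∫₀^{ε′}μ^{−2}dμ=∞.

Suppose m>ε′ on R′. By (iii), each point of R′ is then joined by a v-arc in 𝒵 to the compact segment R∩{μ=ε′}. Cover this segment by finitely many small net rectangles in 𝒵. Then R′ is covered by v-arcs in 𝒵 issuing from finitely many compact u-arcs. Its area is at most ∬a sin ω dt ds, which is finite by (i) and (ii). This is a contradiction.

So every interval Δ contains values ψ(z) with z∈Y and m(z) arbitrarily small. By (16), 𝓔 takes infinitely many values on Y. This contradicts the previous step. ∎

Theorem A is proved. The Corollary follows from Theorems A, B and C, together with the existence of spheres for K>K₊ [P, AEG, TV].
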